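\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\title{The VC Dimension of Fr\'echet and Hausdorff Balls\\ without Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balls under the Fr\'echet or Hausdorff distance, centered at polygonal curves
with $k$ vertices, define a set system on the curves with $m$ vertices in
$\RR^d$. Driemel, Nusser, Phillips and Psarros showed that its VC dimension is
$O(d^2k^2\log(dkm))$, with smaller bounds for the weak and discrete variants.
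We give a short, self-contained proof of the bound $O(dk\log(dkm))$ for every
variant, which implies all of their upper bounds. The proof uses no decision
predicates and no theorem of real algebraic geometry. It rests on two facts:
the distance is continuous in the center of the ball, and it is a root of a
polynomial of low degree. Combined with Warren's theorem, the same two facts
give the best known bound, $O(dk\log(km))$.
\end{abstract}

\section{Introduction}

A \emph{range space} is a set together with a family of its subsets, the
\emph{ranges}. Its VC dimension~\cite{VC71} governs how large a random sample
must be in order to represent every range accurately. When the data are
trajectories, a natural range consists of all curves close to a query curve.
Closeness is commonly measured by the Hausdorff distance, which compares curves
as point sets, or by the Fr\'echet distance, which also respects the order in
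which the points are visited.

Driemel, Nusser, Phillips and Psarros~\cite{DNPP} bounded the VC dimension of
these range spaces. For continuous curves, they decide membership in a ball
from a list of geometric predicates, which for the Fr\'echet distance are due
to Afshani and Driemel~\cite{AD18}. They evaluate each predicate by an
arithmetic program and apply a theorem of Goldberg and Jerrum~\cite{GJ95}.
Br\"uning and Driemel~\cite{BD23} improved the bounds to $O(dk\log(km))$, as
did Cheng and Huang~\cite{CH24}, independently, for the Fr\'echet and weak
Fr\'echet distances; see also their joint paper~\cite{BCDH}. These are the
simplest earlier proofs that we know of. They keep the predicates, express each
one through the signs of several polynomials, and then invoke a Warren-type
bound~\cite{W68} on the number of sign patterns.

Our contribution is a proof that never decides membership in a ball. It only
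encloses the parameters at which membership can change in the zero set of a
polynomial, which is a much easier task.

\section{Definitions}

\subsection{Distance measures}

Let $\XX^d_m=(\RR^d)^m$. We identify $s=(s_1,\dots,s_m)\in\XX^d_m$ with the
curve $s\colon[1,m]\to\RR^d$ that has $s(j)=s_j$ and is affine between
consecutive integers. Curves may intersect themselves and may have edges of
length zero. We write $\dist(p,A)$ for the Euclidean distance from a point $p$
to a closed set $A$. Throughout, $q\in\XX^d_k$ and $s\in\XX^d_m$.

\begin{definition}[Hausdorff distances]
The \emph{directed Hausdorff distance} from $q$ to $s$ is
$\max_{p\in q}\dist(p,s)$. The \emph{Hausdorff distance} $\dd_H(q,s)$ is the
larger of the two directed distances. The \emph{discrete Hausdorff distance}
$\dd_{dH}(q,s)$ is defined in the same way from the two vertex sets.
\end{definition}

\begin{definition}[Fr\'echet distances]
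On the rectangle $[1,k]\times[1,m]$ let $\lambda(x,y)=\|q(x)-s(y)\|$. The
\emph{cost} of a path or sequence in the rectangle is the maximum of $\lambda$
along it. The \emph{weak Fr\'echet distance} $\dd_{wF}(q,s)$ is the infimum
cost of a continuous path from $(1,1)$ to $(k,m)$. For the \emph{Fr\'echet
distance} $\dd_F(q,s)$ the path must be \emph{monotone}, that is,
non-decreasing in both coordinates. For the \emph{discrete Fr\'echet distance}
$\dd_{dF}(q,s)$ it is replaced by a sequence with steps $(1,0)$, $(0,1)$ and
$(1,1)$.
\end{definition}

If every vertex of $q$ moves by at most $\delta$, then so does every point
$q(x)$, and each of these distances changes by at most $\delta$. Hence
\emph{all of them are continuous in $q$}. None of them changes when a vertex is
repeated, so for the upper bounds we may assume $k,m\ge2$.

\subsection{Range spaces induced by distance measures}

For a distance $\rho$ as above, let $\RRR_{\rho,k}$ be the family of all balls
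$\{s\in\XX^d_m\mid\rho(q,s)\le r\}$ with $q\in\XX^d_k$ and $r>0$. A finite set
$S\subseteq\XX^d_m$ is \emph{shattered} if each of its subsets is the
intersection of $S$ with a ball. The \emph{VC dimension} of
$(\XX^d_m,\RRR_{\rho,k})$ is the largest size of a shattered set. We treat
$(q,r)$ as a point of $\RR^N$, where $N=dk+1$.

\section{Our Results}

Table~\ref{tab} compares the upper bounds of~\cite{DNPP} with the ones proved
here. The entire proof is contained in Sections~\ref{sec:basic}--\ref{sec:F}
and relies on no cited result.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\multicolumn{2}{|c|}{distance} & Driemel et al.~\cite{DNPP} & this paper\\
\hline
discrete & Hausdorff, Fr\'echet & $O(dk\log(dkm))$
  & $O(dk\log(dkm))$ (Theorem~\ref{thm:disc})\\
\hline
 & Hausdorff & $O(d^2k^2\log(dkm))$
  & $O(dk\log(dkm))$ (Theorem~\ref{thm:H})\\
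continuous & weak Fr\'echet & $O(d^2k\log(dkm))$
  & $O(dk\log(dkm))$ (Theorem~\ref{thm:F})\\
 & Fr\'echet & $O(d^2k^2\log(dkm))$
  & $O(dk\log(dkm))$ (Theorem~\ref{thm:F})\\
\hline
\end{tabular}
\caption{Upper bounds on the VC dimension of $(\XX^d_m,\RRR_{\rho,k})$.
Theorem~\ref{thm:H} includes both directed Hausdorff distances. With Warren's
theorem, every entry of the last column becomes $O(dk\log(km))$
(Theorem~\ref{thm:sharp}), which matches~\cite{BD23,CH24}.}
\label{tab}
\end{table}

The bounds themselves are known from~\cite{BD23,CH24}. Our proof is simpler
than the ones given there in three respects.
\begin{enumerate}
\item There are no predicates, and so no lemmas showing that predicates decide
the distance. One local argument at an optimum handles the Hausdorff distances,
and another handles both Fr\'echet distances.
\item No geometric condition is translated into signs of polynomials. That step
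takes five polynomials for a vertex-edge predicate in~\cite{CH24}, and a longer
case analysis with square roots for a monotonicity predicate. We need only a
distance formula and the resultant of two quadratics, and we never interpret
their signs.
\item The bounds of~\cite{DNPP} follow without any theorem on sign patterns or
arrangements. Counting monomials is enough.
\end{enumerate}
For completeness, Section~\ref{sec:lower} also proves the lower bounds
of~\cite{DNPP}, using known constructions.

\section{Our Approach}

Fix $s$ and let $(q,r)$ move continuously. The curve $s$ can enter or leave the
ball only when $r=\rho(q,s)$. It therefore suffices to find a nonzero
polynomial $P_s$ of low degree such that
\begin{equation}\label{eq:root}
P_s\bigl(q,\rho(q,s)\bigr)=0\qquad\text{for all }q\in\XX^d_k.
\end{equation}
Additional zeros of $P_s$ do no harm. So we list candidates for the value of
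the distance and multiply their equations, without asking which candidate is
the right one.

The ingredients have classical sources. The candidates are a relaxed form of
the critical values of Alt and Godau~\cite{AG95} for the Fr\'echet distance and
of Alt, Behrends and Bl\"omer~\cite{ABB95} for the Hausdorff distance. The same
events motivate the predicates in~\cite{DNPP}. Bounding a VC dimension by
counting regions of parameter space is standard~\cite{GJ95,AB99}. Counting
regions by stationary points is the method behind the
Ole\u{\i}nik--Petrovski\u{\i}--Milnor--Thom bound (see~\cite{M64}), and the
perturbation by high even powers is a device from algorithmic real algebraic
geometry~\cite{BPR06}. What we add is that, by continuity, the critical values
alone suffice, together with short direct proofs of all the steps.

\section{Basic Idea: Discrete Fr\'echet and Hausdorff}\label{sec:basic}

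We begin with the counting lemma that serves all the distances.

\begin{lemma}\label{lem:count}
Let $D\ge1$ be an integer. Suppose that for every $s\in\XX^d_m$ there is a
nonzero polynomial $P_s$ on $\RR^N$ of degree at most $D$
satisfying~\eqref{eq:root}. Then $(\XX^d_m,\RRR_{\rho,k})$ has VC dimension at
most $2N\log_2(6ND)$.
\end{lemma}

\begin{proof}
Let $S$ be a shattered set of size $t\ge1$. The polynomial
$P=\prod_{s\in S}P_s$ is nonzero and has degree at most $\Delta=tD$. For
$T\subseteq S$ put
\[
U_T=\{(q,r)\in\RR^N\mid \rho(q,s)<r\text{ for }s\in T,\ \
\rho(q,s)>r\text{ for }s\in S\setminus T\}.
\]
These $2^t$ sets are disjoint. Each is nonempty: take a ball that cuts out $T$
and enlarge its radius slightly. By continuity $U_T$ is open, and each of its
boundary points has $r=\rho(q,s)$ for some $s\in S$. Thus $P$ vanishes on the
boundary of $U_T$.

A nonzero polynomial cannot vanish on a nonempty open set. So, writing
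$z=(q,r)$, we can fix $\varepsilon>0$ such that
\[
H(z)=P(z)^2-\varepsilon\sum_{i=1}^N z_i^{2\Delta+2}
\]
is positive somewhere in every $U_T$. On the boundary of $U_T$ we have
$H\le0$, and $H(z)\to-\infty$ as $\|z\|\to\infty$. Hence the maximum of $H$
over the closure of $U_T$ is attained at a point $z_T\in U_T$, where the
gradient of $H$ vanishes. On the set $Z=\{z_T\mid T\subseteq S\}$ we therefore
have
\[
z_i^{2\Delta+1}=\frac{1}{(2\Delta+2)\,\varepsilon}\,
\frac{\partial (P^2)}{\partial z_i}(z)\qquad(i=1,\dots,N).
\]
The right side has degree less than $2\Delta$. So a monomial with an exponent
above $2\Delta$ agrees on $Z$ with a polynomial of smaller total degree. By
induction on the degree, every polynomial agrees on $Z$ with a linear
combination of the $(2\Delta+1)^N$ monomials whose exponents are all at most
$2\Delta$. Every function on the finite set $Z$ is the restriction of a
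polynomial, so comparing dimensions gives
\[
2^t=|Z|\le(2\Delta+1)^N\le(3tD)^N.
\]
For $\tau=t/N$ this reads $\tau\le\log_2(3ND)+\log_2\tau$. Since
$\log_2\tau\le1+\tau/2$, we get $\tau\le2\log_2(6ND)$.
\end{proof}

\begin{theorem}\label{thm:disc}
For $\rho\in\{\dd_{dH},\dd_{dF}\}$, the VC dimension of
$(\XX^d_m,\RRR_{\rho,k})$ is $O(dk\log(dkm))$.
\end{theorem}

\begin{proof}
The distance is one of the numbers $\|q_i-s_j\|$. Apply Lemma~\ref{lem:count}
with $P_s=\prod_{i,j}(\|q_i-s_j\|^2-r^2)$ and $D=2km$.
\end{proof}

\section{Preliminaries}

For continuous curves we need a longer list of candidates.

\subsection{Critical values}

A \emph{site} of a curve is one of its vertices, or the line through one of its
edges of positive length. We parametrize an edge $e=\overline{uv}$ by
$e(x)=u+x(v-u)$. For a site $A$ of the other curve and $x\in\RR$, let
\[
g_{e,A}(x)=\dist(e(x),A)^2 .
\]
This function has the form $\|\alpha x+\beta\|^2$ with $\alpha,\beta\in\RR^d$.
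It is thus a convex polynomial that is either constant or of degree exactly
two.

\begin{definition}[Critical value]
A number $r\ge0$ is a \emph{critical value} of $q$ and $s$ if one of the
following holds.
\begin{itemize}
\item[(C1)] $r=\dist(v,A)$ for a vertex $v$ of one curve and a site $A$ of the
other.
\item[(C2)] $r^2=g_{e,A}(x)=g_{e,B}(x)$ for some $x\in\RR$, an edge $e$ of one
curve, and sites $A,B$ of the other such that $g_{e,A}$ and $g_{e,B}$ are
different polynomials.
\end{itemize}
\end{definition}

\subsection{Representation by a polynomial}

\begin{lemma}\label{lem:poly}
For every $s\in\XX^d_m$ there is a nonzero polynomial $P_s(q,r)$ of degree
$O((k+m)^3)$ that vanishes whenever $r$ is a critical value of $q$ and $s$. The
implied constant is absolute.
\end{lemma}

\begin{proof}
For a vertex $w$ and an edge $\overline{ww'}$ of either curve, define
\[
G_w(p)=\|p-w\|^2-r^2,\qquad
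G_{\overline{ww'}}(p)=\|w'-w\|^2\,G_w(p)-\langle p-w,\,w'-w\rangle^2 .
\]
Identify an edge of positive length with its line. Then for every site $A$ we
have $G_A(p)=\mu_A(\dist(p,A)^2-r^2)$, where $\mu_A>0$ does not depend on $p$
or $r$. Recall also the resultant of $F=ax^2+bx+c$ and
$\tilde F=\tilde ax^2+\tilde bx+\tilde c$:
\[
\Res(F,\tilde F)=(a\tilde c-\tilde ac)^2
-(a\tilde b-\tilde ab)(b\tilde c-\tilde bc).
\]
If $a\ne0$, it equals $a^2\tilde F(x_1)\tilde F(x_2)$, where $x_1,x_2$ are the
complex roots of $F$.

Now list all expressions
\[
G_A(v)\qquad\text{and}\qquad\Res\bigl(G_A(e(x)),\,G_B(e(x))\bigr),
\]
where $v$ is a vertex and $e$ an edge of one curve, and $A,B$ are vertices or
edges of the other. These are $O((k+m)^3)$ polynomials in $(q,r)$, each of
degree at most $16$. Let $P_s$ be the product of those that are not identically
zero.

Fix $q$ and a critical value $r_0$. It suffices to find a listed polynomial
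that, for this $q$, vanishes at $r=r_0$ but not for all $r$. In case (C1), take
$G_A(v)$. In case (C2), the two polynomials are different but agree at a point,
so one of them, say $g_{e,A}$, is not constant and hence has degree two. The
corresponding resultant then vanishes exactly when
$g_{e,A}(x)=g_{e,B}(x)=r^2$ for some complex $x$. This holds for $r=r_0$, and
it holds for only finitely many $r$ because $g_{e,A}-g_{e,B}$ has at most two
roots.
\end{proof}

It remains to show that each continuous distance is a critical value.

\section{The Hausdorff distance}

\begin{lemma}\label{lem:H}
Both directed Hausdorff distances between $q$ and $s$, and hence also
$\dd_H(q,s)$, are critical values.
\end{lemma}

\begin{proof}
By symmetry, consider the directed distance $r$ from $q$ to $s$. Let $e$ be an
edge of $q$ on which it is attained. The function $f(x)=\dist(e(x),s)^2$ is
continuous and has maximum $r^2$ on $[0,1]$. A point of $s$ nearest to $e(x)$
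is a vertex or the foot of a perpendicular. So for each $x$ there is a site $A$
of $s$ with $f(x)=g_{e,A}(x)$.

Let $x_0$ be the smallest maximizer of $f$ in $[0,1]$. If $x_0\in\{0,1\}$, then
(C1) holds. Suppose that $0<x_0<1$ and that (C2) fails. Then all $g_{e,A}$ with
$g_{e,A}(x_0)=r^2$ are the same polynomial $g$. By continuity, the remaining
$g_{e,A}$ differ from $f$ at every point near $x_0$, so $f=g$ near $x_0$. For
small $\eta>0$ this gives $g(x_0-\eta)<g(x_0)$ and $g(x_0+\eta)\le g(x_0)$,
contradicting the convexity of $g$.
\end{proof}

\begin{theorem}\label{thm:H}
If $\rho$ is $\dd_H$ or either directed Hausdorff distance, then the VC
dimension of $(\XX^d_m,\RRR_{\rho,k})$ is $O(dk\log(dkm))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:poly} and~\ref{lem:H}, Lemma~\ref{lem:count} applies with
$D=O((k+m)^3)$.
\end{proof}

We did not use that consecutive edges share a vertex, so the same bound holds
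for unions of $k$ and of $m$ arbitrary segments.

\section{The Fr\'echet distance}\label{sec:F}

We treat $\rho=\dd_F$ and $\rho=\dd_{wF}$ together. The integer grid divides
$[1,k]\times[1,m]$ into closed unit squares, called \emph{cells}. As
in~\cite{AG95}, we use that $\lambda$ is convex on each cell, where it is the
norm of an affine map. A \emph{chain} is a sequence of $km$ points from $(1,1)$
to $(k,m)$, with repetitions allowed, such that every point has an integer
coordinate and any two consecutive points lie in a common cell. For
$\rho=\dd_F$, all paths and chains in this section are required to be monotone.

\begin{lemma}\label{lem:chain}
The distance $\rho(q,s)$ is the minimum cost of a chain.
\end{lemma}

\begin{proof}
By convexity, joining the points of a chain by segments gives a path of the
same cost. Conversely, let $\gamma$ be a path, parametrized by $[0,1]$. Put
$\tau_0=0$. While $\tau_i<1$, let $\tau_{i+1}$ be the last time at which
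$\gamma$ lies in a cell containing $\gamma(\tau_i)$. These cells cover a
neighborhood of $\gamma(\tau_i)$ in the rectangle, so $\tau_{i+1}>\tau_i$. At
time $\tau_{i+1}$ the path either ends or leaves the cell in question for good.
Hence $\gamma(\tau_{i+1})$ lies on the boundary of that cell, and no cell is
used twice. The points $\gamma(\tau_i)$, padded by repetitions, thus form a
chain that costs no more than $\gamma$. The minimum is attained because the
chains form a compact set.
\end{proof}

\begin{lemma}\label{lem:F}
The distance $r=\rho(q,s)$ is a critical value.
\end{lemma}

\begin{proof}
Call a point \emph{tight} if $\lambda=r$ there. Among the chains of cost $r$,
choose one with the fewest tight points. By symmetry, assume that it has a
tight point $(x,j)$ with $j$ an integer. If $x$ is an integer too, then (C1)
holds. Otherwise write $x=i+\xi$ with $i$ an integer and $0<\xi<1$, and put
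$e=\overline{q_iq_{i+1}}$ and $g=g_{e,s_j}$. Then $g(\xi)=r^2$.

If $g'(\xi)=0$, then $r^2$ is the minimum of $g$. So $r$ is the distance from
$s_j$ to the line through $e$, or to $q_i$ if $e$ has length zero, and (C1)
holds.

Suppose that $g'(\xi)\ne0$ and that (C2) fails. Every point of the chain with
first coordinate $x$ has the form $(x,l)$ with $l$ an integer. If it is tight,
then $g_{e,s_l}(\xi)=r^2$, and so $g_{e,s_l}=g$. Move \emph{all} these points
$(x,l)$, tight or not, to $(x+\eta,l)$, where $\eta\,g'(\xi)<0$. For small
$|\eta|$, each point stays in the same cells and the order of the first
coordinates is unchanged, so we still have a chain. The tight points that moved
now have $\lambda^2=g(\xi+\eta)<r^2$, and the other points that moved still
have $\lambda<r$. The new chain has cost at most $r$ and fewer tight points, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:F}
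For $\rho\in\{\dd_F,\dd_{wF}\}$, the VC dimension of $(\XX^d_m,\RRR_{\rho,k})$
is $O(dk\log(dkm))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:poly} and~\ref{lem:F}, Lemma~\ref{lem:count} applies with
$D=O((k+m)^3)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section is independent of the upper bounds, and its constructions are not
new. The first follows~\cite{DNPP}. For the second, \cite{DNPP} reduces to a
theorem on halfspaces by Csik\'os, Kupavskii and Mustafa~\cite{CKM18}, which
builds on~\cite{PT13,KMP16}. We write out a version of that argument.

Let $\rho\in\{\dd_{dH},\dd_{dF},\dd_H,\dd_{wF},\dd_F\}$ and $k,m\ge1$. Regard a
point as a curve whose vertices all coincide. Its distance to any curve is then
its largest distance to a vertex of that curve.

\begin{theorem}\label{thm:low}
For $d\ge2$, the VC dimension of $(\XX^d_m,\RRR_{\rho,k})$ is at least
$\max(k,\lfloor\log_2m\rfloor)$.
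\end{theorem}

\begin{proof}
Let $U$ be a finite set of unit vectors, and choose $r\in[1,2)$ with
$\|u+w\|\le r$ for all distinct $u,w\in U$. For $W\subseteq U$, let $c_W$ be a
curve with vertices $-w$ for $w\in W$, padded with copies of the origin. Then
$u\in U$ is within distance $r$ of $c_W$ if and only if $u\notin W$. With
$|U|=k$, the balls around the curves $c_W$ shatter $U$. With $|U|=2^t\le m$,
identify $U$ with the power set of $\{1,\dots,t\}$ and put
$W_i=\{u\mid i\notin u\}$. The ball around $u$ contains $c_{W_i}$ exactly when
$i\in u$, so these $t$ curves are shattered.
\end{proof}

\begin{theorem}
For $d\ge4$, the VC dimension of $(\XX^d_m,\RRR_{\rho,k})$ is
$\Omega(\max(dk\log k,\log(dm)))$.
\end{theorem}

\begin{proof}
On points, the ranges are the intersections of $k$ Euclidean balls of a common
radius. Taking this radius large, we can imitate any intersection of at most
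$k$ open halfspaces on a finite point set. Single halfspaces shatter the
standard basis, which together with Theorem~\ref{thm:low} gives
$\Omega(\log(dm))$.

Now let $h=\lfloor\log_2k\rfloor\ge1$. To the edge
$w_1\cdots w_{i-1}{*}\,w_{i+1}\cdots w_h$ of the cube $\{0,1\}^h$, assign the
set of pairs $(x,y)$ of $h$-bit strings in which $x$ begins with
$w_1\cdots w_{i-1}1$ and $y$ ends with $0w_{i+1}\cdots w_h$. If we read $x$
forwards and $y$ backwards as binary numbers, this set is a rectangle
$[a,b]\times[a',b']$ of integer points.

Given a set $T$ of cube edges, place a token on each cube vertex. In round
$i=1,\dots,h$, swap the tokens along every edge of $T$ in direction $i$. A
token that starts at $y$ and ends at $x$ is at $x_1\cdots x_iy_{i+1}\cdots y_h$
after round $i$. So $(x,y)$ lies in the rectangle of an edge exactly when the
token crosses that edge from $0$ to $1$. The $2^h$ pairs given by the tokens
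therefore hit precisely the rectangles of $T$.

Represent each rectangle by the point $p=(5^a,5^{-b},5^{a'},5^{-b'})$ and each
pair by the vector $n=(5^{-x},5^x,5^{-y},5^y)$. The pair misses the rectangle
if and only if $\langle p,n\rangle>4$. Hence intersections of $2^h\le k$ such
halfspaces shatter $h2^{h-1}$ points in $\RR^4$. Put a copy of these points in
each of $\lfloor d/4\rfloor$ disjoint blocks of four coordinates, with zeros
elsewhere. Choose the vectors $n$ separately for each block, and concatenate
the $j$th vectors of all blocks to define the $j$th halfspace. This shatters
$\lfloor d/4\rfloor h2^{h-1}=\Omega(dk\log k)$ points.
\end{proof}

\section{Implications}

The polynomials $P_s$ also give the best known upper bound. We use Warren's
theorem~\cite{W68} in the following form: \emph{for $t\ge N$ nonzero real
polynomials of degree at most $D$ in $N$ variables, where $D\ge1$, the set of
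points at which none of them vanishes has at most $(4\mathrm{e}Dt/N)^N$
connected components.}

\begin{theorem}\label{thm:sharp}
For each distance $\rho$ in Theorems~\ref{thm:disc}, \ref{thm:H}
and~\ref{thm:F}, the VC dimension of $(\XX^d_m,\RRR_{\rho,k})$ is
$O(dk\log(km))$.
\end{theorem}

\begin{proof}
We have constructed nonzero polynomials $P_s$ satisfying~\eqref{eq:root}, of
degree at most $D=O((k+m)^3)$. Let $S$ be a shattered set of size $t\ge N$, and
define $P$ and $U_T$ as in the proof of Lemma~\ref{lem:count}. Each $U_T$ meets
a component of $\{P\ne0\}$. That component avoids the boundary of $U_T$, so it
lies inside $U_T$. Hence $2^t\le(4\mathrm{e}Dt/N)^N$, which as before gives
$t\le2N\log_2(8\mathrm{e}D)$.
\end{proof}

The applications in~\cite{DNPP} to range counting, density estimation and
classification depend only on the VC dimension, so they too can do without
predicates. The algorithms and data structures of~\cite{CH24,BCDH} are a
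separate matter, and we make no claim to simplify them.

\end{document}
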